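\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\X{\mathcal X}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\G{\mathcal G}
\let\na=\nabla
\let\pa=\partial
\let\Om=\Omega
\let\ga=\gamma
\let\la=\lambda
\let\ka=\kappa
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Global current-vortex sheets and free surfaces]
{Global well-posedness of the MHD equations with current-vortex sheets or a free surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that current-vortex sheets and free surfaces in an ideal incompressible plasma exist for all time near a homogeneous magnetic field, in $\R\times\T^{d-2}\times(-1,1)$ for every $d\ge2$. Such results were known for $d=2$. The data are small and integrable along the field. They are analytic along the sheets, whose number is arbitrary, or Gevrey 2 along the free surface. For $d=3$ both classes are optimal: Lipschitz dependence on the data fails in every larger Gevrey class.
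\end{abstract}

\maketitle

\section{Introduction}

We study solutions with interfaces of the ideal incompressible magneto-hydrodynamics (MHD) equations
\begin{align}\label{eq:MHD}
\left\{
\begin{array}{l}
\pa_t(\varrho v)+\dv(\varrho v\otimes v-b\otimes b)+\na p=0,\\
\pa_tb+\dv(v\otimes b-b\otimes v)=0,\\
\pa_t\varrho+\dv(\varrho v)=0,\qquad \dv v=\dv b=0.
\end{array}\right.
\end{align}
Here $\varrho$ is the density, $v$ the velocity, $b$ the magnetic field, $p$ the total pressure, and $\dv(f\otimes g)=\pa_j(f^jg)$. A current-vortex sheet is a surface across which the tangential parts of $v$ and $b$ jump. A free surface separates the plasma from a vacuum without magnetic field, and $p=0$ on it. In both cases the surface moves with the fluid and $b$ is tangent to it.

For $\varrho=1$, the Els\"asser variables $Z_\pm=v\pm b$ satisfy
\[
\pa_tZ_\pm+Z_\mp\cdot\na Z_\pm+\na p=0,\qquad \dv Z_\pm=0.
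\]
Near the state $v=0$, $b=e_1$, the two fluctuations $Z_\pm\mp e_1$ travel in opposite directions and interact only with each other. Bardos, Sulem and Sulem \cite{BSS} used this to construct global smooth solutions. Their theorem was extended to small dissipation by He, Xu and Yu \cite{HXY}, Cai and Lei \cite{CL1}, and Wei and Zhang \cite{WZ1}. In \cite{WZ2}, Wei and Zhang showed by a comparison principle that it suffices for a local norm of the data to have a small integral in $x_1$.

With an interface, global results are known in two dimensions. Cai and Lei \cite{CL2} treated current-vortex sheets and Cai \cite{Cai} treated the free surface, both in weighted Sobolev spaces. The three-dimensional case is left open in \cite{Cai}, where it is noted that even the local theory is unclear. Indeed, the local Sobolev theory requires non-collinear fields on the two sides of a sheet \cite{CMST,SWZ}, or the Taylor sign condition on a free surface \cite{GW}. Neither is available near a homogeneous field, and for $d\ge3$ magnetic tension does not act on ripples whose wave vector is perpendicular to the field. Without such conditions there are local analytic solutions \cite{Pi} and examples of ill-posedness \cite{Eb,HL}. For the 2-D Euler equations, global analytic vortex sheets are known for specially prepared data \cite{DR}.

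This paper has two aims: (1) to prove global existence for both problems in every dimension; (2) to find the regularity that they require when $d=3$. The Kelvin--Helmholtz and Rayleigh--Taylor instabilities are present, but they act only where the two waves overlap. Each part of one wave crosses the other wave once, and so loses only a bounded part of its radius of regularity.\smallskip

Let $\Om=\R\times\T^{d-2}\times(-1,1)$, with points $x=(x',y)$, $x'=(x_1,\dots,x_{d-1})$. The bottom $y=-1$ is a rigid wall. The top $y=1$ is either rigid or free. Let $\beta(y)$ be measurable with $0<\beta_0\le|\beta|\le\beta_0^{-1}$. Then $(\varrho,v,b,p)=(\beta^2,0,\beta e_1,0)$ is an equilibrium with Alfv\'en speed one. The homogeneous state is $\beta=1$, and $\beta=\sgn y$ is a current sheet across which the field reverses.

We fill the fluid with surfaces $x_d=y+\eta(t,x',y)$ which move with it and are tangent to $b$. With $\Phi=(x',y+\eta)$, we write
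\begin{align}\label{eq:layer}
\varrho\circ\Phi=\beta^2,\qquad v\circ\Phi=\frac{z_++z_-}2,\qquad b\circ\Phi=\beta\Big(e_1+\frac{z_+-z_-}2\Big).
\end{align}
We call such a solution \emph{layered}; its equations are \eqref{eq:lay} below. Let $z_\pm=(u_\pm,w_\pm)\in\R^{d-1}\times\R$ and
\[
\sigma=1+\pa_y\eta,\qquad V_\pm=(m_\pm,n_\pm)=(\sigma u_\pm,\ w_\pm-u_\pm\cdot\na'\eta).
\]
The divergence and tangency conditions on the data become
\begin{align}\label{eq:comp}
\dv V_\pm=0,\quad n_+-n_-=2\pa_1\eta\quad\text{in }\Om,\qquad n_\pm=\eta=0\quad\text{on rigid walls}.
\end{align}
The symbol $\pa^\ga$ always denotes derivatives in $x'$. Fix $R>0$, let $Q_s=\{x\in\Om:|x_1-s|<1\}$, and put
\[
[g]_\ka(s)=\sup_\ga\frac{R^{|\ga|}}{(|\ga|!)^\ka}\|\pa^\ga g\|_{L^\infty(Q_s)},\quad
|g|_{1,\ka}=\int_\R[g]_\ka\,ds,\quad |g|_{\infty,\ka}=\sup_s\,[g]_\ka .
\]

Our first result concerns current-vortex sheets.

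\begin{theorem}\label{thm:sheet}
Let $d\ge2$, and let the top be rigid or free. There exist $\epsilon_1,r,C>0$, depending only on $d,R,\beta_0$, with the following property. If the data satisfy \eqref{eq:comp} and
\[
|V_+(0)|_{1,1}+|V_-(0)|_{1,1}+|(\eta,\pa_y\eta)(0)|_{\infty,1}\le\epsilon\le\epsilon_1,
\]
then \eqref{eq:MHD} has a global layered weak solution. For some $a>0$ with $\int_\R a=1$, and for all $t\ge0$ and $\ga$,
\begin{align}\label{eq:bound}
\frac{|\pa^\ga z_\pm(t,x)|}{a(x_1\pm t)}+|\pa^\ga(\eta,\pa_y\eta)(t,x)|\le C\epsilon\,r^{-|\ga|}|\ga|!,
\end{align}
and no other layered solution with these data obeys \eqref{eq:bound}. The profiles $V_\pm(t,x\mp te_1)$ stay within $C\epsilon^2$ of $V_\pm(0,x)$ and converge uniformly as $t\to+\infty$.

If, for $y$ in an interval $I$, all derivatives of $\beta$ are bounded and all $y$-derivatives of the data have finite norms, then the solution is smooth in $x$ for $y\in I$.
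\end{theorem}

For a free surface without sheets, analyticity is not needed. Let $\beta=1$, and describe the fluid by a particle map $X=x+Y(t,x)$ on $\Om$ with $b\circ X=\pa_1X$. Put $A_\pm=(Z_\pm\mp e_1)\circ X$. The conditions on the data are now
\begin{align}\label{eq:comp2}
\dv Z_\pm=0,\qquad A_+-A_-=2\pa_1Y,\qquad Y^d=A_\pm^d=0\quad\text{on }y=-1.
\end{align}

\begin{theorem}\label{thm:free}
Let $d\ge2$, $\beta=1$, and let the top be free. There exist $\epsilon_1,r,C>0$, depending only on $d,R$, such that if the data satisfy \eqref{eq:comp2} and
\[
\sum_\pm|(A_\pm,\na A_\pm)(0)|_{1,2}+|(Y,\na Y)(0)|_{\infty,2}\le\epsilon\le\epsilon_1,
\]
then the free surface problem has a global Lipschitz solution in $X(t,\Om)$. For some $a>0$ with $\int_\R a=1$, it is the unique solution with
\[
\frac{|\pa^\ga(A_\pm,\na A_\pm)(t,x)|}{a(x_1\pm t)}+|\pa^\ga(Y,\na Y)(t,x)|\le C\epsilon\,r^{-|\ga|}(|\ga|!)^2 .
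\]
The profiles $A_\pm(t,x\mp te_1)$ converge uniformly as $t\to+\infty$.
\end{theorem}

The Gevrey exponents $1$ and $2$ cannot be increased. For $\tau>1$, let
\[
\|g\|_{G^\tau}=\sup_{\alpha\in\mathbb N^3}\frac{R^{|\alpha|}}{(|\alpha|!)^\tau}\sup_{x\in\Om,\ y\ne0}e^{|x_1|}|\pa_x^\alpha g(x)|.
\]

\begin{theorem}\label{thm:sharp}
Let $d=3$ and $\beta=1$. Consider either Theorem \ref{thm:sheet} with a rigid top and one sheet at $y=0$, and put $\ka=1$; or Theorem \ref{thm:free}, and put $\ka=2$. There are arbitrarily small data $\mathcal D$, analytic for $y\neq0$, and constants $c,T_0>0$ depending on $\mathcal D$, with the following property. For each $T\in(0,T_0]$ and each large integer $k$, there is a smooth curve $\mathcal D_\delta$ of data satisfying the hypotheses of the theorem, with $\mathcal D_0=\mathcal D$ and particle maps $X_\delta$, such that at $\delta=0$
\[
\|\pa_\delta\mathcal D_\delta\|_{G^\tau}\le\exp(C_\tau k^{1/\tau})\quad(\tau>1),\qquad
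\|\pa_\delta X_\delta(T)\|_{L^2}\ge\exp(cTk^{1/\ka}).
\]
In particular, for $\tau>\ka$, the map from the data to $X(T)$ is not Lipschitz at $\mathcal D$ from $G^\tau$ to $L^2$.
\end{theorem}

We add some comments on these results.

\begin{itemize}
\item[1.] Theorem \ref{thm:sheet} assumes no regularity in $y$ of the tangential fields. There may be any number of sheets, even a dense set, and the fluid between them is rotational. Jumps of size comparable to $\epsilon$ persist for all time. All small piecewise analytic data with one sheet are covered, as we check at the end of Section 4.

\item[2.] As in \cite{WZ2}, the only decay assumed is integrability in $x_1$. The simplest data in both theorems are a flat interface, an unperturbed field and a small divergence-free velocity tangent to the rigid walls. In Theorem \ref{thm:free} this velocity may have compact support. To our knowledge, these are the first global existence theorems for either problem with $d\ge3$.

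\item[3.] Theorem \ref{thm:sharp} rules out a three-dimensional Sobolev theory with Lipschitz dependence, whatever loss of derivatives is allowed. It does not assert that solutions fail to exist. For $d=2$, the results of \cite{CL2,Cai} need less regularity in $x_1$ than ours. We use both the periodicity and the constancy of the Alfv\'en speed, and we do not include dissipation, gravity or surface tension.

\item[4.] The main tool is a radius of regularity which depends on the position, see \eqref{eq:radius}. It combines Alinhac's ghost weight \cite{Al}, used for MHD in \cite{CL1}, with the shrinking radius method in the form of \cite{Ch} and with norms of Chemin--Lerner type \cite{ChL}. Local norms with an integrable envelope come from \cite{WZ2}. The coordinates \eqref{eq:layer} are the isopycnal coordinates of stratified fluids, see e.g.\ \cite{BD}. Straightening the field by the particle map is classical, see e.g.\ \cite{LXZ}.
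\end{itemize}

Below, $C$ may change from line to line and never depends on $t$, $\ga$ or $k$. We write $L_\pm=\pa_t\pm\pa_1$, and $L_\pm^{-1}g$ is the solution of $L_\pm f=g$, $f(0)=0$.

\section{Weighted Gevrey spaces}

Let $\ka\in\{1,2\}$. The small constants $c_0\le\frac12$ and $\la_0\le\min(1,\frac R{2d})$ will be fixed in Section 3. An \emph{envelope} is a function $a>0$ on $\R$ with $\int a=1$ and $|a'|\le c_0a$. These conditions imply $a(0)e^{-c_0|s|}\le a(s)\le c_0/2$. We put $a_\pm=a(x_1\pm t)$ and
\begin{align}\label{eq:radius}
\la(t,x_1)=\la_0\exp\Big(-\int_{x_1-t}^{x_1+t}a(s)\,ds\Big).
\end{align}
Then for $t\ge0$,
\[
\la_0/e\le\la\le\la_0,\qquad|\pa_1\la|\le\la,\qquad L_\pm\la=-2a_\pm\la.
\]
For $\omega\in\{1,a_+,a_-,a_+a_-\}$, $\ell\in\{2,\infty\}$ and an integer $j$, let
\[
S^\ell_{\ga,\omega}(f)=\sup_{t\ge0,\ s\in\R}\big\|\omega^{-1}\la^{|\ga|}\pa^\ga f(t)\big\|_{L^\ell(Q_s)},\qquad
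\|f\|_{\ell,j,\omega}=\sum_\ga\frac{(1+|\ga|)^j}{c_\ga}S^\ell_{\ga,\omega}(f),
\]
where $c_\ga=\ga!\,(|\ga|!)^{\ka-1}$ and the supremum in $t$ is essential. Note that the supremum is inside the sum. We work in the Banach spaces $\X^j_\omega$ with norm
\[
\|f\|_{\X^j_\omega}=\|f\|_{\infty,j,\omega}+\|f\|_{2,j+\ka d,\omega}.
\]

\begin{lemma}\label{lem:alg}
We have $\|\na'f\|_{\ell,j,\omega}\le C\la_0^{-1}\|f\|_{\ell,j+\ka,\omega}$ and, for $j\ge0$,
\[
\|fg\|_{\X^j_{\omega\omega'}}\le C\|f\|_{\X^j_\omega}\|g\|_{\X^j_{\omega'}}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $c_{\ga+e_i}\le(1+|\ga|)^\ka c_\ga$. Since $\binom\ga\alpha c_\alpha c_{\ga-\alpha}\le c_\ga$, the Leibniz rule gives, for $j\ge0$,
\[
\|fg\|_{\ell,j,\omega\omega'}\le C\big(\|f\|_{\ell,j,\omega}\|g\|_{\infty,0,\omega'}+\|f\|_{\infty,0,\omega}\|g\|_{\ell,j,\omega'}\big),
\]
which implies the second.
\end{proof}

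In particular $\X_1^j$ is a Banach algebra, and power series act on its small elements. The next lemma expresses that the waves cross only once.

\begin{lemma}\label{lem:tr}
For $\omega\in\{1,a_\pm\}$, we have $\|L_\mp^{-1}g\|_{\X^{j+1}_\omega}\le C\|g\|_{\X^j_{\omega a_\mp}}$.
\end{lemma}

\begin{proof}
By symmetry, consider $f=L_-^{-1}g$, so that $f(t,x_1)=\int_0^tg(t',x_1+t-t')dt'$. The weight $\omega$ is constant along this line. Let $|x_1-s|<1$ and $\tilde a(t')=a(s+t-2t')$. On the line, $\tilde a/2\le a_-\le2\tilde a$, and hence
\[
\la(t,x_1)\le\la(t',x_1+t-t')\exp\Big(-\int_{t'}^t\tilde a\Big).
\]
By Minkowski's inequality and $\int\tilde a\le\frac12$,
\[
\big\|\omega^{-1}\la^{|\ga|}\pa^\ga f(t)\big\|_{L^\ell(Q_s)}
\le2S^\ell_{\ga,\omega a_-}(g)\int_0^t\tilde a(t')e^{-|\ga|\int_{t'}^t\tilde a}\,dt'
\le\frac{C}{1+|\ga|}S^\ell_{\ga,\omega a_-}(g).
\]
Now take the supremum in $t,s$ and sum in $\ga$.
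\end{proof}

Finally we place the data in these spaces.

\begin{lemma}\label{lem:data}
We have $\|g(x\pm te_1)\|_{\X^j_1}\le C|g|_{\infty,\ka}$. If $|g|_{1,\ka}\le\epsilon$, then there is an envelope with $\|g(x\pm te_1)\|_{\X^j_{a_\pm}}\le C\epsilon$. Given countably many further functions with finite norm $|\cdot|_{1,\ka}$, we can arrange that their translates also lie in $\X^j_{a_\pm}$.
\end{lemma}

\begin{proof}
The first bound follows from $\sum_{|\ga|=n}(n!)^\ka/c_\ga=(d-1)^n$ and $\la\le R/(2d)$. For the second, let $\psi=[g]_\ka+\epsilon\psi_*$, where $\psi_*\ge0$ has integral one and dominates a positive multiple of $[\cdot]_\ka$ for each further function. Let $a$ be $\psi*e^{-c_0|\cdot|}$, normalized to have integral one. Since $x\in Q_s$ whenever $|s-x_1|<1$,
\[
\frac{R^{|\ga|}}{(|\ga|!)^\ka}|\pa^\ga g(x)|\le\frac12\int_{x_1-1}^{x_1+1}\psi(s)ds\le C\epsilon\,a(x_1).
\]
We conclude as before.
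\end{proof}

\section{Pressure estimate}

Let $\mathcal V$ be the space of functions $\phi$ with $\na\phi\in L^2(\Om)$, which vanish on $y=1$ if the top is free, and are taken modulo constants if it is rigid. For each $t$, we look for $p\in\mathcal V$ with
\begin{align}\label{eq:ell}
\int_\Om(\A\na p+F)\cdot\na\phi\,dx=-\int_\Om h\phi\,dx\qquad\text{for all }\phi\in\mathcal V.
\end{align}
Thus $\dv(\A\na p+F)=h$, with zero flux through rigid walls. We assume $h=0$ if the top is rigid.

\begin{lemma}\label{lem:ell}
Let $c_0,\la_0$ be small enough, $\omega=a_+a_-$ and $j\in\{0,2\}$. If $\A-\beta^{-2}I$ is small enough in $\X^j_1$, then \eqref{eq:ell} has a unique solution. It depends analytically on $\A$, and
\[
\|\na p\|_{\X^j_\omega}\le C\big(\|F\|_{\X^j_\omega}+\|h\|_{\X^{j-\ka}_\omega}\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:alg} and a Neumann series, we may assume $\A=\beta^{-2}I$. As $\omega(t,\cdot)\in L^2(\R)$, the solution exists by the Lax--Milgram lemma, and $\pa^\ga p$ solves \eqref{eq:ell} with data $\pa^\ga F,\pa^\ga h$. We drop the index $\omega$, write $\|\cdot\|$ for the norm of $L^2(\Om)$, and put $\mathcal M=\|F\|_{\X^j}+\|h\|_{\X^{j-\ka}}$.\smallskip

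{\bf Step 1.} The case $\ga=0$

Let $\Theta=e^{-3c_0|x_1-s|}/\omega$. This function of $x_1$ is bounded, and $|\Theta'|\le5c_0\Theta$. Let $\bar p(x_1)$ be the mean of $p$ over the cross-section if the top is rigid, and $\bar p=0$ if it is free. In both cases $\|\Theta(p-\bar p)\|\le C\|\Theta\na p\|$ by Poincar\'e's inequality on the cross-section. We take
\[
\phi=\Theta^2(p-\bar p)+\int_0^{x_1}\Theta^2\bar p\,',\qquad\na\phi=\Theta^2\na p+2\Theta\Theta'(p-\bar p)e_1 .
\]
If $c_0$ is small in terms of $d,\beta_0$, then \eqref{eq:ell} yields $\|\Theta\na p\|\le C\|\Theta F\|+C\|\Theta h\|$. Splitting the right side into unit cells, we get $S_0^2(\na p)\le CS^2_0(F)+CS^2_0(h)$.\smallskip

{\bf Step 2.} Higher derivatives

Let $n=|\ga|\ge1$. Choose $i$ with $\ga_i\ge n/d$, and put $\ga'=\ga-e_i$ and $P=\pa^\ga p$. Now let $\Theta=\chi(x_1-s)\la^n/\omega$, where $\chi\in C_c^\infty(-2,2)$ equals one on $[-1,1]$. We test the equation of $P$ with $\Theta^2P$ and move $\pa_i$ from $\pa^\ga h$ to the test function. This gives
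\[
\|\Theta\na P\|\le C\big(\|\Theta\pa^\ga F\|+\|\Theta\pa^{\ga'}h\|+\|\Theta'P\|\big).
\]
Here $|\Theta'|\le Cn\la^n/\omega$, and $P$ is a component of $\pa^{\ga'}\na p$. Therefore
\[
S^2_\ga(\na p)\le CS^2_\ga(F)+CS^2_{\ga'}(h)+C_1n\la_0S^2_{\ga'}(\na p),
\]
with $C_1$ independent of $\la_0$. Multiply by $(1+n)^{j+\ka d}/c_\ga$ and sum over $1\le|\ga|\le n_0$. We have $c_\ga\ge n^\ka c_{\ga'}/d$, and each $\ga'$ occurs at most $d$ times. So for small $\la_0$ the last term is absorbed, apart from $\ga'=0$, which is covered by Step 1. Letting $n_0\to\infty$, we obtain $\|\na p\|_{2,j+\ka d}\le C\mathcal M$.\smallskip

{\bf Step 3.} The pointwise bound

As in the theory of laminates \cite{CKV}, we use the flux $H=\beta^{-2}\pa_yp+F^d$. We have
\[
\pa_yH=h-\na'\cdot(\beta^{-2}\na'p+F'),\qquad\pa_y\na'p=\na'\pa_yp,
\]
where $F=(F',F^d)$. Hence $g=(H,\na'p)$ satisfies $\|(g,\pa_yg)\|_{2,j+\ka(d-1)}\le C\mathcal M$. On $Q_s$, the supremum of a function is bounded by the $L^2$ norms of its mixed derivatives of order at most one in each variable. Apply this to $\omega^{-1}\la^{|\ga|}\pa^\ga g$. At most $d-1$ of the derivatives are in $x'$, and $\pa_1$ costs a factor $C(1+|\ga|)$ if it falls on the weight. It follows that $\|g\|_{\infty,j}\le C\mathcal M$. Since $\pa_yp=\beta^2(H-F^d)$, the lemma is proved.
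\end{proof}

\section{Proof of Theorem \ref{thm:sheet}}

In this section $\ka=1$.\smallskip

{\bf Step 1.} Reformulation

Let
\[
D_\pm=L_\pm+u_\pm\cdot\na',\qquad
\B=\begin{pmatrix}\sigma I&0\\-(\na'\eta)^T&1\end{pmatrix},\qquad
\A=\beta^{-2}\sigma^{-1}\B\B^T .
\]
Then $V_\pm=\B z_\pm$, and the physical gradient becomes $\sigma^{-1}\B^T\na$. Writing $p$ for $p\circ\Phi$, a layered solution is a solution of
\begin{align}\label{eq:lay}
L_\pm\eta=n_\pm,\qquad L_\pm\sigma+\na'\cdot m_\pm=0,\qquad D_\mp z_\pm+\beta^{-2}\sigma^{-1}\B^T\na p=0,
\end{align}
with $\sigma=1+\pa_y\eta$, $\eta=0$ on rigid walls, and $p=0$ on a free top. Note that $D_\pm$ contains no derivative in $y$.

Let us check that \eqref{eq:lay} gives a weak solution of \eqref{eq:MHD} when $\Phi$ is bi-Lipschitz. Put $Z_\pm\circ\Phi=\pm e_1+z_\pm$. The first equation says $D_\pm\eta=w_\pm$, so $D_\pm(\phi\circ\Phi)=(\pa_t\phi+Z_\pm\cdot\na\phi)\circ\Phi$ for test functions $\phi$. The second says that $D_\pm$ is skew-adjoint for the measure $\sigma\,dxdt$. Hence, if $g\circ\Phi$ and its derivatives in $(t,x')$ are bounded, then in the sense of distributions
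\[
\pa_tg+\dv(Z_\pm g)=\big(D_\pm(g\circ\Phi)\big)\circ\Phi^{-1}.
\]
The choices $g\circ\Phi=1,\beta,\beta^2$ give the last line of \eqref{eq:MHD}. The choices $g\circ\Phi=\beta^2Z_\mp\circ\Phi$ and $\beta Z_\mp\circ\Phi$ give the first two lines, after adding and subtracting respectively.

Given the first two equations of \eqref{eq:lay}, a direct computation shows that $\B D_\mp z_\pm=L_\mp V_\pm+F_\pm$, where, with sums over $i,l<d$,
\begin{align}\label{eq:F}
F_\pm'=\pa_l(\sigma u_\mp^lu_\pm),\qquad
F_\pm^d=u_-\cdot\na'n_++u_+\cdot\na'n_-+u_-^iu_+^l\pa_i\pa_l\eta .
\end{align}
So the third equation is equivalent to
\begin{align}\label{eq:V}
L_\mp V_\pm=-(\A\na p+F_\pm).
\end{align}
Each term of $F_\pm$ contains both waves. Moreover,
\begin{align}\label{eq:sym}
F_+^d=F_-^d,\qquad\na'\cdot F_+'=\na'\cdot F_-'.
\end{align}

{\bf Step 2.} Construction of the solution

Choose $a$ by Lemma \ref{lem:data}, applied to $(V_+(0),V_-(0))$. Given small $V_\pm\in\X^1_{a_\pm}$, define
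\begin{align}\label{eq:es}
\eta=\eta(0,x-te_1)+L_+^{-1}n_+,\qquad\sigma=\sigma(0,x-te_1)-L_+^{-1}\na'\cdot m_+ .
\end{align}
By the lemmas of Section 2,
\[
\|\eta\|_{\X^2_1}+\|\na'\eta\|_{\X^1_1}+\|\sigma-1\|_{\X^1_1}\le C\big(\epsilon+\|V_+\|_{\X^1_{a_+}}\big).
\]
Define $u_\pm=m_\pm/\sigma$, and then $\A$ and $F_\pm$ by the formulas above. Let $p$ solve \eqref{eq:ell} with $F=F_+$ and $h=0$. By Lemmas \ref{lem:alg} and \ref{lem:ell},
\begin{align}\label{eq:quad}
\|F_\pm\|_{\X^0_{a_+a_-}}+\|\A\na p\|_{\X^0_{a_+a_-}}\le C\|V_+\|_{\X^1_{a_+}}\|V_-\|_{\X^1_{a_-}}.
\end{align}
Lemma \ref{lem:tr} recovers the lost derivative. Thus
\[
V_\pm\longmapsto V_\pm(0,x\pm te_1)-L_\mp^{-1}(\A\na p+F_\pm)
\]
is analytic on a fixed ball of $\X^1_{a_+}\times\X^1_{a_-}$, its first term is $O(\epsilon)$, and its second term is quadratically small. For small $\epsilon_1$ it is a contraction on a ball of radius $C\epsilon$. The fixed point solves \eqref{eq:V} and depends smoothly on the data.\smallskip

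{\bf Step 3.} Verification of the constraints

By \eqref{eq:ell} and \eqref{eq:sym}, both fields $\A\na p+F_\pm$ are divergence free, with zero flux through rigid walls. By \eqref{eq:comp} and \eqref{eq:V}, the same holds for $V_\pm$. Then \eqref{eq:es} gives $\sigma=1+\pa_y\eta$, and $\eta=0$ on rigid walls. By \eqref{eq:sym},
\[
L_+(L_-\eta-n_-)=L_-n_+-L_+n_-=0,
\]
and at $t=0$ we have $L_-\eta=n_+-2\pa_1\eta=n_-$. Hence $L_-\eta=n_-$, and its derivative in $y$ is $L_-\sigma=-\na'\cdot m_-$. This proves \eqref{eq:lay}.

The bound \eqref{eq:bound} holds with $r=\la_0/e$, and it makes $\Phi$ bi-Lipschitz. Conversely, any layered solution obeying \eqref{eq:bound} is a fixed point of size $O(\epsilon)$ in the spaces built with a smaller $\la_0$. After decreasing $\epsilon_1$, this gives uniqueness. By \eqref{eq:V} and \eqref{eq:quad},
\[
\big|\pa_t\big(V_\pm(t,x\mp te_1)\big)\big|\le C\epsilon^2a(x_1)\,a(x_1\mp2t).
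\]
Since $a$ is integrable and tends to zero at infinity, the statements on the profiles follow.\smallskip

{\bf Step 4.} Regularity in $y$

In this case we include the $y$-derivatives of $V_\pm(0)$ on $I$ among the further functions of Lemma \ref{lem:data}. For $\frac12<\theta\le1$, let $\mathcal Y^j_\omega$ be the space of functions of $(t,x')$ with the norm $\|\cdot\|_{\infty,j,\omega}$, where $\la$ is replaced by $\theta\la$. The proofs of Lemmas \ref{lem:alg} and \ref{lem:tr} apply to these spaces, uniformly in $\theta$. Let
\[
H=(\A\na p+F_+)^d,\qquad\Xi=(n_\pm,\eta,\na'p,H).
\]
Solving the definition of $H$ for $\pa_yp$ expresses $\pa_yp$ through $m_\pm$, $\sigma$, $\beta$, $\Xi$ and $x'$-derivatives of $n_\pm,\eta$. For each fixed $y$, the tangential part of \eqref{eq:V}, with $\sigma$ given by \eqref{eq:es}, is then a contraction for $(m_+,m_-)(y)$ on a small ball of $\mathcal Y^1_{a_+}\times\mathcal Y^1_{a_-}$. It depends smoothly on $\Xi(y)$, $\beta(y)$ and the data at height $y$. So $(m_\pm,\sigma)$ has as many bounded $y$-derivatives on $I$ as $\Xi$ has. On the other hand,
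\begin{align*}
&\pa_yn_\pm=-\na'\cdot m_\pm,\qquad\pa_y\eta=\sigma-1,\\
&\pa_y\na'p=\na'\pa_yp,\qquad\pa_yH=-\na'\cdot(\A\na p+F_+)'.
\end{align*}
Thus $\Xi$ gains one more derivative, for any smaller $\theta$. By induction the solution is smooth for $y\in I$. This proves Theorem \ref{thm:sheet}.\qed\medskip

It remains to check the claim in comment 1. Let the top be rigid, let $\beta$ be constant on each side of $y=0$, and let the initial sheet be $x_d=f(x')$. Suppose that $f$ is holomorphic with $|f|\le\epsilon$ for $|\mathrm{Im}\,x'|<R'$. Suppose also that, from each side, $v$ and $b/\beta-e_1$ extend holomorphically to the complex $R'$-neighborhood of the corresponding half of $\Om$, and are bounded there by a function of $\re x_1$ of norm at most $\epsilon$ in $L^1\cap L^\infty$. As usual, $v,b$ are divergence free and tangent to the walls, and $b$ is tangent to the sheet.

Write $x'=(x_1,x'')$. Parametrize the field lines by $x_1$, and follow those through the points $(0,x'',y+(1-|y|)f(0,x''))$. Their total transversal displacement is at most $C\epsilon$, also for complex arguments in a smaller neighborhood. By Cauchy's estimates and the inverse function theorem, they sweep out graphs $x_d=y+\eta(0,x',y)$, where $\eta(0)$ is holomorphic and $O(\epsilon)$ near each half of $\Om$. The graphs with $y=0,\pm1$ are the sheet and the walls. So all hypotheses of Theorem \ref{thm:sheet} hold, for some $R>0$ and with $C\epsilon$ in place of $\epsilon$. The solution is smooth on each side of the sheet.

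\section{Proof of Theorem \ref{thm:free}}

Now $\ka=2$, so a derivative in $x'$ costs two levels in the scale $\X^j$. Let $M=I+\na Y$, $J=\det M$ and $\pi=p\circ X$. The equations are
\begin{align}\label{eq:lag}
L_\pm Y=A_\pm,\qquad L_\mp A_\pm=-q,\qquad q=M^{-T}\na\pi,\qquad L_\pm J=0.
\end{align}
Indeed, $L_\pm(g\circ X)=(\pa_tg+Z_\pm\cdot\na g)\circ X$ and $L_\pm J=J(\dv Z_\pm)\circ X$. The derivative is lost only through $Y$, which is obtained from $q$ by two integrations.\smallskip

{\bf Step 1.} Estimate of $q$

Choose $a$ by Lemma \ref{lem:data}. Let $(A_\pm,\na A_\pm)$ be small in $\X^1_{a_\pm}$, with norms $\mathcal N_\pm$, and let $A_\pm^d=0$ on the bottom. Define $Y=Y(0,x-te_1)+L_+^{-1}A_+$. By Lemma \ref{lem:tr},
\[
\|(Y,\na Y)\|_{\X^2_1}\le C(\epsilon+\mathcal N_+).
\]
So $X(t)$ is bi-Lipschitz, and it preserves the bottom. Put
\[
h_0=\tr\big(\na A_+M^{-1}\na A_-M^{-1}\big)-\tr\big(\na A_+M^{-1}\big)\tr\big(\na A_-M^{-1}\big).
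\]
Let $\pi$ solve \eqref{eq:ell} with $\A=JM^{-1}M^{-T}$, $F=0$ and $h=-Jh_0$. By Lemma \ref{lem:alg}, and Lemma \ref{lem:ell} with $j=2$,
\[
\|h_0\|_{\X^0_{a_+a_-}}+\|q\|_{\X^2_{a_+a_-}}+\|\na'q\|_{\X^0_{a_+a_-}}\le C\mathcal N_+\mathcal N_- .
\]
In physical variables, $p=\pi\circ X^{-1}$ solves $\Delta p=-h_0\circ X^{-1}$. Hence $p\in H^2_{loc}$, and $\na q\,M^{-1}=(\na^2p)\circ X$ is symmetric with trace $-h_0$. For $M=I$ these relations give
\[
\pa_yq^i=\pa_iq^d\quad(i<d),\qquad\pa_yq^d=-h_0-\na'\cdot q'.
\]
So for $M$ near $I$ they determine $\pa_yq$ as a linear function of $(\na'q,h_0)$, with coefficients analytic in $M$. We conclude that
\begin{align}\label{eq:q}
\|(q,\na q)\|_{\X^0_{a_+a_-}}\le C\mathcal N_+\mathcal N_- .
\end{align}
In particular $q$ is Lipschitz in $x$, and the zero flux condition says that $q^d=0$ on the bottom.\smallskip

{\bf Step 2.} Construction of the solution

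By \eqref{eq:q} and Lemma \ref{lem:tr}, the map $A_\pm\mapsto A_\pm(0,x\pm te_1)-L_\mp^{-1}q$ is a contraction on the set $\mathcal N_\pm\le C\epsilon$. Its fixed point depends smoothly on the data. We have $L_+(L_-Y-A_-)=0$, so \eqref{eq:comp2} gives $L_-Y=A_-$. Differentiating the determinant twice, we find
\[
L_+L_-J=-J\big(\tr(\na q\,M^{-1})+h_0\big)=0.
\]
By \eqref{eq:comp2}, $L_\pm J=0$ at $t=0$, and hence for all $t$. This proves \eqref{eq:lag}. The bounds, the uniqueness and the convergence of the profiles follow as in Step 3 of Section 4.\qed

\section{Instability estimates}

In this section we prove Theorem \ref{thm:sharp}. The amplitude $\epsilon$ is small and fixed, constants may depend on it, and $0\le t\le1$. We keep the envelope of $\mathcal D$ for the whole curve $\mathcal D_\delta$. This is possible for small $|\delta|$, depending on $k$, because the perturbations decay like $e^{-|x_1|}$. The solutions are then smooth in $\delta$, and a dot denotes $\pa_\delta$ at $\delta=0$. The unperturbed solution does not depend on $x_2$, so the Fourier modes in $x_2$ of the linearized problem decouple. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R\times(-1,1))$.

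\subsection{The current-vortex sheet}\mbox{}\smallskip

{\bf Step 1.} Construction of the data

Let $\varsigma=\sgn y$ and $\zeta_\pm=\epsilon e^{-(x_1\pm t)^2}$. Then $z_\pm=\varsigma\zeta_\pm e_2$, $\eta=p=0$ solves \eqref{eq:lay}. Its data $\mathcal D$ are $v=\epsilon\varsigma e^{-x_1^2}e_2$ and $b=e_1$. For $\Lambda=(\xi^2+k^2)^{1/2}$, let
\[
\varphi(\xi,y)=-\varsigma\Lambda^{-1}e^{-\Lambda}\cosh\big(\Lambda(1-|y|)\big),\qquad
\mathbf w=(i\xi\varphi,\,ik\varphi,\,\pa_y\varphi)\quad(y\ne0),
\]
and
\[
W_*(x_1,y)=\int_\R e^{ix_1\xi-\xi^2/k}\,\mathbf w(\xi,y)\,d\xi .
\]
The third component of $\mathbf w$ is continuous and vanishes at $y=\pm1$, and $e^{ikx_2}W_*$ is divergence free. We obtain $\mathcal D_\delta$ by adding $\delta\re(e^{ikx_2}W_*)$ to $v$. Shifting the contour to $\mathrm{Im}\,\xi=\pm1$ gives
\[
\|e^{ikx_2}W_*\|_{G^\tau}\le C\int_\R\exp\big(C_\tau(|\xi|+k)^{1/\tau}-\xi^2/k\big)d\xi .
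\]
This is finite for $\tau=1$, and at most $\exp(C_\tau k^{1/\tau})$ for $\tau>1$. Also $\|\mathbf w\|_{L^2_y}\sim\Lambda^{-1/2}$ and $\|\pa_\xi^l\mathbf w\|_{L^2_y}\le Ck^{-l}\Lambda^{-1/2}$ for $l\le2$. By Plancherel's theorem,
\begin{align}\label{eq:Wstar}
\|W_*\|\sim k^{-1/4},\qquad\|\pa_1^2W_*\|+k^2\|x_1^2W_*\|\le Ck\|W_*\|.
\end{align}

{\bf Step 2.} The linearized equation

On each layer, the particle map is $X=(X',y+\eta(t,X',y))$, where $X'$ is the flow of $(u_++u_-)/2$. By \eqref{eq:lay}, $D_+$ and $D_-$ commute, and $D_+-D_-=2\pa_1$ at $t=0$. Hence $L_\pm(g\circ X')=(D_\pm g)\circ X'$, and
\[
L_+L_-X=-(\sigma^{-1}\B^T\na p)\circ X',\qquad(\sigma\circ X')\det\na'X'=1.
\]
Differentiate in $\delta$, using that $p=0$ and $\eta=0$ at $\delta=0$. Let $W$ be twice the $k$-th Fourier coefficient of $\dot X\circ X^{-1}$. With $\na_k=(\pa_1,ik,\pa_y)$ and $D_\pm=L_\pm+ik\varsigma\zeta_\pm$, we get
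\begin{align}\label{eq:lin}
D_+D_-W+\na_k\dot p=0,\quad\na_k\cdot W=0,\quad W^3|_{y=\pm1}=0,
\end{align}
with $W(0)=0$ and $\pa_tW(0)=W_*$.

Let $\mathcal H$ be the space of $L^2$ fields satisfying the last two conditions of \eqref{eq:lin}, and $\mathbb P$ the orthogonal projection onto it. Let $\mathcal H_{\pm1}$ be the subspaces of fields supported in $\pm y\ge0$, let $\mathcal H_0$ be their orthogonal complement in $\mathcal H$, and let $\Pi_j$ project $L^2$ onto $\mathcal H_j$. These projections commute with $\pa_1$. The elements of $\mathcal H_0$ are gradients in each half, so their Fourier transforms in $x_1$ are multiples of $\mathbf w$. As $\varsigma\varphi$ is continuous, $\varsigma\mathcal H_0$ consists of gradients. Therefore
\[
\Pi_j\,\varsigma\,\mathbb P=j\,\Pi_j,\qquad j=0,\pm1.
\]
For a real function $\psi(x_1)$ we have $\mathbb P(\psi\na_k\phi)=-\mathbb P(\psi'\phi\,e_1)$ and $k\|\phi\|\le\|\na_k\phi\|$. With the adjoint bound, this shows that $[\mathbb P,\psi]$ has norm at most $2\|\psi'\|_\infty/k$. The same argument in each half bounds $[\Pi_{\pm1},\psi]$, and hence $[\Pi_0,\psi]$. Applying $\Pi_j$ to \eqref{eq:lin}, we obtain
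\begin{align}\label{eq:proj}
\Big(L_+L_-+ikj(\zeta_-L_++\zeta_+L_-)-k^2\zeta_+\zeta_-\Big)\Pi_jW=f_j,\qquad\|f_j\|\le C\mathcal E(W),
\end{align}
where $\mathcal E(W)=\|\pa_tW\|+\|\pa_1W\|+k\|W\|$. For $j=\pm1$ the left side is $D_+D_-\Pi_jW$.\smallskip

{\bf Step 3.} Growth

Let $g(t)=\epsilon e^{-t^2}$ and $\Gamma(t)=\int_0^tg$, so that $\zeta_+\zeta_-=g^2e^{-2x_1^2}$. Put
\[
U=W-\frac{\sinh(k\Gamma)}{k\epsilon}W_*,\qquad U_j=\Pi_jU.
\]
Then $U$ has zero Cauchy data. Since $W_*\in\mathcal H_0$, \eqref{eq:Wstar} shows that $U$ satisfies \eqref{eq:proj} with $\|f_j\|\le C\mathcal E(U)+Ce^{k\Gamma}\|W_*\|$. The energy
\begin{align*}
E={}&\|\pa_tU_0\|^2+\|\pa_1U_0\|^2+k^2\big\langle(2g^2-\zeta_+\zeta_-)U_0,U_0\big\rangle\\
&+\sum_{j=\pm1}\big(\|D_+U_j\|^2+\|D_-U_j\|^2+k^2g^2\|U_j\|^2\big)
\end{align*}
is comparable to $\mathcal E(U)^2$. Up to terms bounded by $CE+C\sqrt E\sum_j\|f_j\|$, its derivative equals
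\[
4k^2g^2\re\langle U_0,\pa_tU_0\rangle+2k^2g^2\sum_{j=\pm1}\re\langle U_j,D_+U_j\rangle .
\]
This is at most $2kgE$, because $2g^2-\zeta_+\zeta_-\ge g^2$. By Gronwall's inequality, $\mathcal E(U)\le Cte^{k\Gamma}\|W_*\|$. So if $T_0$ is small, $0<T\le T_0$ and $k$ is large, then
\[
k\|W(T)\|\ge\Big(\frac{\sinh(k\Gamma(T))}\epsilon-CTe^{k\Gamma(T)}\Big)\|W_*\|\ge e^{k\Gamma(T)}\|W_*\|.
\]
As $X(T)$ preserves volume, this proves the case $\ka=1$.

\subsection{The free surface}\mbox{}\smallskip

{\bf Step 1.} Construction of the data

Let $\mathcal D$ be given by $Y(0)=0$ and
\[
A_\pm(0)=v_0=\epsilon(\pa_y\Psi,0,-\pa_1\Psi),\qquad\Psi=e^{-x_1^2}(1+y)(2-y).
\]
Then $J=1$. On the top we have $q\cdot\pa_iX=\pa_i\pi=0$ for $i=1,2$, so $q=\mu N$ there, with $N=\pa_1X\times\pa_2X$.

The functions $\mu$ and $\pa_t\mu$ are bounded. Indeed, $\pa_tM=\frac12\na(A_++A_-)$ and $\pa_t\na A_\pm=\pm\pa_1\na A_\pm-\na q$ belong to $\X^2_1$ and $\X^2_{a_\pm}$ once $\la_0$ is halved. Lemma \ref{lem:ell}, applied to the equation for $\pa_t\pi$, then bounds $\pa_tq$.

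At $t=0$ we have $\Delta\pi=-\pa_i\pa_l(v_0^iv_0^l)$. Integrating in $x_1$, and then in $y$ from the bottom, we find
\[
\int_\R\mu(0,x_1)dx_1=-\pa_y\int_\R(v_0^3)^2dx_1\Big|_{y=1}>0 .
\]
Thus the Taylor sign condition fails, and there is a Gaussian $\chi(x_1)$ with $\int\mu(0)\chi^2dx_1>0$. Let
\[
U_*=e^{-2k}\chi(x_1)\big(0,\ i\cosh k(1+y),\ \sinh k(1+y)\big),\qquad v_*=\re(e^{ikx_2}U_*).
\]
The field $v_*$ is entire, divergence free and tangent to the bottom. To define $\mathcal D_\delta$, let $X_\delta(0)$ be the flow of $v_*$ at time $\delta$, and let the initial velocity be $v_0+2c_1\sqrt k\,\delta v_*$, with a small $c_1>0$. Then \eqref{eq:comp2} holds, $J=1$, and $\|\dot{\mathcal D}\|_{G^\tau}\le\exp(C_\tau k^{1/\tau})$.\smallskip

{\bf Step 2.} The linearized equation

Differentiating $M^TL_+L_-X+\na\pi=0$ in $\delta$ gives
\[
M^TL_+L_-\dot X+(\na q)^T\dot X+\na(\dot\pi-q\cdot\dot X)=0.
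\]
Let $U$ and $\phi$ be twice the $k$-th Fourier coefficients of $M^{-1}\dot X$ and $\dot\pi-q\cdot\dot X$, and let $\G=M^TM$. We have $L_+L_-M=-\na q$, and $M^T\na q$ is symmetric. With Piola's identity, we obtain
\begin{align*}
&\G L_+L_-U+M^T(\na A_+L_-U+\na A_-L_+U)+\na_k\phi=0,\qquad\na_k\cdot U=0,\\
&U^3|_{y=-1}=0,\qquad\phi|_{y=1}=-\mu U^3,\qquad U(0)=U_*,\qquad\pa_tU(0)=2c_1\sqrt k\,U_* .
\end{align*}

{\bf Step 3.} Growth

We use a logarithmic convexity argument, in the spirit of \cite{LMP}. Let
\begin{align*}
&I=\langle\G U,U\rangle,\qquad P=\re\langle\G\pa_tU,U\rangle,\qquad K=\langle\G\pa_tU,\pa_tU\rangle,\\
&E=K+\langle\G\pa_1U,\pa_1U\rangle-\int_{y=1}\mu|U^3|^2dx_1,\qquad S=K+\langle\G\pa_1U,\pa_1U\rangle+kI.
\end{align*}
From $\na_k\cdot U=0$ we get $\int_{y=1}|U^3|^2dx_1\le2\|U\|(\|\pa_1U\|+k\|U\|)$. Hence $|E|\le CS$ and $S\le2E+CkI$. Testing the equation with $\pa_tU$ and with $U$, we find
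\[
I'=2P+O(I),\qquad E'=O(S),\qquad P'=2K-E+O(\sqrt{SI}).
\]
Since $P^2\le KI$, the ratios $\nu=P/I$ and $\vartheta=E/I$ satisfy
\[
\vartheta'\le-2\nu\vartheta+C(2\vartheta+Ck),\qquad\nu'\ge-\vartheta-C(2\vartheta+Ck)^{1/2}.
\]
At $t=0$ we have $\nu=2c_1\sqrt k$, $I\sim k^{-1}$ and $\|\pa_1U\|^2\le CI$, while the boundary integral in $E$ tends to a positive constant as $k\to\infty$. So $\vartheta(0)\le0$ for small $c_1$ and large $k$.

As long as $\nu\ge c_1\sqrt k$, the first inequality gives $\vartheta\le C\sqrt k$, and then the second gives $\nu'\ge-C\sqrt k$. Thus $\nu\ge c_1\sqrt k$ on an interval $[0,T_0]$ independent of $k$, and there
\[
I(T)\ge I(0)\exp\big(2c_1\sqrt k\,T-CT\big).
\]
This proves the case $\ka=2$, and Theorem \ref{thm:sharp} follows.\qed

\end{document}
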